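\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}{Assumption}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\gep}{\varepsilon}
\newcommand{\gs}{\sigma}
\newcommand{\gl}{\lambda}
\newcommand{\gk}{\kappa}
\newcommand{\gd}{\delta}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\st}{\mathrm{st}}

\title[The additivity principle for a reaction diffusion model]{The additivity principle and its breakdown for a boundary driven reaction diffusion model}
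\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the long time fluctuations of the current for the Symmetric Simple Exclusion Process with creation and annihilation in the bulk and reservoirs at the boundaries. The additivity principle predicts that they are produced by time independent profiles. We find a necessary and sufficient condition on the rates for this prediction to hold in a large system, for the current jointly with all local observables. Under this condition the generating function is explicit. Otherwise travelling waves beat every mixture of time independent profiles, and the biased particle system never becomes stationary at the macroscopic scale. For the current alone, such a breakdown is compatible with every reaction term which does not vanish at density $1/2$, even a linear one.
\end{abstract}

\maketitle

\section{Introduction}

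The distribution of the current over a long time is one of the few quantities which can be computed for a wide class of systems far from equilibrium (see \cite{MFT,Derrida} for reviews). Many of these computations rest on the additivity principle of Bodineau and Derrida \cite{BD04}, according to which an atypical current is sustained by a density profile that does not depend on time. Bertini et al.\ \cite{BDGJL} formulated the exact variational problem, over time dependent profiles, and gave a convexity condition under which the principle holds for conservative dynamics. On a ring it can be violated by travelling waves \cite{BD05,BDGJL}. For channels between two reservoirs, numerical tests can be found in \cite{HG,SDA}, and transitions between time independent profiles are analyzed in \cite{BKL}.

\medskip

The same question arises for dissipative systems. The basic microscopic model, due to De Masi, Ferrari and Lebowitz \cite{DFL}, superposes a Glauber dynamics on the Symmetric Simple Exclusion Process (SSEP). Its density large deviations were studied in \cite{JLV,LT,FLT}. Bodineau and Lagouge \cite{BL12} obtained the joint large deviations of the density and the currents on a finite time interval, in the presence of reservoirs. They discussed the physical consequences in \cite{BL10}, including a dynamical phase transition caused by the instability of a steady state. For a model of granular media, the fluctuations of the dissipated energy were computed in \cite{PLH} by postulating additivity. To our knowledge, the range of validity of this postulate has not been determined for dynamics with a nonlinear reaction. In this paper we determine it for the model of \cite{BL12}, in the limit of a large system.

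\medskip

Let $C(\rho)$ and $A(\rho)$ be the mean creation and annihilation rates at density $\rho$. We consider the generating function of the total current and of an arbitrary time integrated local observable. We prove that its extensive part is always given by time independent profiles if and only if
\begin{equation}
\label{eq: M}
\forall \rho \in (0,1), \qquad 0 \leq \rho(1-\rho) \left( \frac{A'(\rho)}{A(\rho)} - \frac{C'(\rho)}{C(\rho)} \right) \leq 2 \, .
\end{equation}
The middle term equals $1$ under detailed balance, so \eqref{eq: M} limits the irreversibility of the reaction. When \eqref{eq: M} holds, a flat profile is optimal. When it fails, there are observables for which the optimal fluctuation keeps moving, on a time scale independent of the size of the system and of the duration of the experiment. This cannot be read off the hydrodynamic equation: it occurs for the current alone with rates whose hydrodynamic equation is linear.

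The mechanism is the following. The conservative current $j$ and the non-conservative current $\gk$ are related by
\[
\partial_t \rho + \partial_x j = \gk \, .
\]
For a time independent profile, $j \gk = \partial_x (j^2/2)$ is a total derivative, so the two currents are uncorrelated in the bulk. A travelling wave is free from this constraint. We show that this freedom can be turned into a gain precisely when \eqref{eq: M} fails.

\medskip

The passage from the particle system to a variational problem is taken from \cite{BL12}. The new part of the work is the analysis of this problem. Its main tool is a family of drifts depending on the local density, which act as subsolutions of a Hamilton--Jacobi equation of the type used in \cite{MFT}. The waves come from a Hopf bifurcation. The delicate point is to compare them with \emph{all} time independent profiles, and not only with the flat ones.

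The results are stated in section \ref{sec: results}. The density dependent drifts are introduced in section \ref{sec: drifts}. The two sides of the criterion are proved in sections \ref{sec: homogeneous} and \ref{sec: time dependent}. In section \ref{sec: finite}, the additivity principle is established at every size for a class of rates which contains annihilation by pairs. The order of the limits is discussed in the Appendix.

\section{Notations and Results}
\label{sec: results}

\subsection{The microscopic dynamics}

Let $L \geq 3$ be an integer. The configurations $\eta$ belong to $\{0,1\}^{\{-NL, \dots, NL\}}$ and evolve with the generator
\begin{align*}
\mathcal L_N u (\eta) = {}& \frac{N^2}{2} \sum_{x=-NL}^{NL-1} \big[ u(\eta^{x,x+1}) - u(\eta) \big]
+ \sum_{|x| < NL - M} c(\tau_x \eta) \big[ u(\eta^x) - u(\eta) \big] \\
& + \frac{N^2}{2} \sum_{\pm} \big[ \eta(\pm NL) + \beta_\pm (1- \eta(\pm NL)) \big] \big[ u(\eta^{\pm NL}) - u(\eta) \big] \, .
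\end{align*}
Here $\eta^{x,x+1}$ is obtained by exchanging two occupation numbers, $\eta^x$ by flipping one, $\tau_x$ is the shift and $c \geq 0$ is a local function of range $M$. The parameters $\beta_\pm>0$ fix the reservoir densities $\bar\rho_\pm = \beta_\pm/(1+\beta_\pm)$. Up to a change of units, this is the model of \cite{BL12} with rates $L^2 c$. The initial measure is the product measure associated with the affine profile $\gamma$ on $[-L,L]$ such that $\gamma(\pm L) = \bar\rho_\pm$. The law of the process is denoted by $\bbP$.

Let $\nu_\rho$ be the Bernoulli measure of density $\rho$ and set
\[
C(\rho) = \nu_\rho \big( c \, (1-\eta(0)) \big), \qquad A(\rho) = \nu_\rho \big( c \, \eta(0) \big), \qquad \gs(\rho) = \rho(1-\rho) \, .
\]
The functions $C,A$ are polynomials with $C(1) = A(0) = 0$. Except in Theorem \ref{thm: finite}, we suppose that neither vanishes identically, so that both are positive on $(0,1)$. The hydrodynamic equation is $\partial_t \rho = \frac12 \partial_x^2 \rho + F(\rho)$ with $F = C-A$.

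Let $Q_T(x)$ be the net number of particles which cross the edge $(x,x+1)$ during $[0,T]$. Given $\gl \in \bbR$ and a local function $\varphi$, we set
\[
W_{N,T} = \frac{\gl}{N} \sum_x Q_T(x) + \int_0^T dt \sum_x \varphi(\tau_x \eta_t), \qquad V(\rho) = \nu_\rho(\varphi) \, ,
\]
where the second sum runs over the sites for which it makes sense. Every polynomial $V$ is obtained from some $\varphi$. The generating function per unit length and unit time is described by
\[
\overline\Psi_L = \limsup_{T \to \infty} \limsup_{N \to \infty} \frac{1}{2NLT} \log \bbE \big[ e^{W_{N,T}} \big]
\]
and by $\underline\Psi_L$, defined with two lower limits. The biased measure is
\[
d \widehat\bbP_{N,T} = e^{W_{N,T}} \, d\bbP \,\big/\, \bbE \big[ e^{W_{N,T}} \big] \, .
\]

The empirical density $\rho^N_t$ is the step function on $[-L,L]$ equal to $\eta_t(x)$ around $x/N$. For a density $\rho$ and $0<r \leq 1$, we write $\rho^r(t,x)$ for the average of $\rho_t$ over $[x-r,x+r] \cap [-L,L]$, and $\rho^{N,r}$ in the case of $\rho^N$. The motion of a density is measured by
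\[
\osc (\rho) = \frac{1}{2LT} \int_0^{T-1} dt \int_0^1 ds \int_{-L}^L dx \; | \rho(t+s,x) - \rho(t,x) | \, .
\]

\subsection{The macroscopic functional}

A \emph{trajectory} is a triple $X = (\rho,j,\gk)$ of functions on $[0,T] \times [-L,L]$ such that
\begin{itemize}
\item $0 \leq \rho \leq 1$, $\rho \in \mathbb L^2([0,T], \mathbb H^1)$ and $\rho(t,\pm L) = \bar\rho_\pm$;
\item $j \in \mathbb L^2$, $\gk \in \mathbb L^1$ and $\partial_t \rho + \partial_x j = \gk$ in the sense of distributions.
\end{itemize}
It is \emph{regular} if it is smooth and $0<\rho<1$. It is \emph{static} if it does not depend on time. Its cost is
\begin{equation}
\label{eq: cost}
I_T(X) = \int_0^T dt \int_{-L}^L dx \; \ell(\rho,j,\gk), \qquad
\ell(\rho,j,\gk) = \frac{(j + \frac12 \partial_x \rho)^2}{2 \gs(\rho)} + \Phi(\rho,\gk) \, ,
\end{equation}
with the convention $0/0=0$ and
\[
\Phi(\rho,\gk) = \sup_{G \in \bbR} \big\{ G \gk - C(\rho)(e^G-1) - A(\rho)(e^{-G}-1) \big\} \, .
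\]
In particular $\Phi(\rho,0) = (\sqrt{C} - \sqrt{A})^2(\rho)$. Only trajectories of finite cost will be considered.

We write $\bra u \ket = \frac{1}{2LT} \int_0^T \int_{-L}^L u$, and $\bra u \ket_*$ when the integral is restricted to $|x| \leq L-1$, with the same normalization. The biased functional and its static value are
\[
\cJ(X) = \big\bra \gl j + V(\rho) - \ell(\rho,j,\gk) \big\ket, \qquad
\Psi^\st_L = \sup_{X \text{ static}} \cJ(X) \, .
\]
The additivity principle is the prediction $\underline\Psi_L = \overline\Psi_L = \Psi^\st_L$. Sharing the time between several static trajectories does not increase the supremum. This is therefore the weak form of the principle, in which the static rate function is replaced by its convex envelope.

\begin{definition}
\label{def: TD}
The pair $(\gl,\varphi)$ is in the \emph{time dependent regime} if there is $\gd>0$ such that, for all $L, T \geq 1/\gd$,
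\[
\underline\Psi_L \geq \Psi^\st_L + \gd
\qquad \text{and} \qquad
\limsup_{N \to \infty} \frac1N \log \widehat\bbP_{N,T} \Big( \osc \big( \rho^{N,\gd} \big) \leq \gd \Big) \leq - \gd L T \, .
\]
\end{definition}

The time lag in $\osc$ is at most $1$ and $\gd$ does not depend on $L,T$. The second condition thus excludes both static profiles and occasional switches between them.

\subsection{The results}

All the statements hold for arbitrary reservoir densities in $(0,1)$.

\begin{hyp}[\textbf{M}]
The rates $C,A$ satisfy \eqref{eq: M}.
\end{hyp}

\begin{thm}
\label{thm: homogeneous}
Assume $(\mathbf M)$. For every $\gl \in \bbR$ and every local function $\varphi$,
\[
\lim_{L \to \infty} \overline\Psi_L = \lim_{L \to \infty} \underline\Psi_L = \lim_{L \to \infty} \Psi^\st_L
= \max_{\rho \in [0,1]} \Big\{ \frac{\gl^2}{2} \gs(\rho) + V(\rho) - \big( \sqrt{C(\rho)} - \sqrt{A(\rho)} \big)^2 \Big\} \, .
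\]
\end{thm}

\begin{thm}
\label{thm: breakdown}
Suppose that $(\mathbf M)$ does not hold. For every $\gl \neq 0$, there is a local function $\varphi$ such that $(\gl,\varphi)$ is in the time dependent regime.
\end{thm}

Together, these theorems give a necessary and sufficient condition. To interpret it, introduce the rates of the time reversed reaction
\begin{equation}
\label{eq: dagger}
C^\dagger(\rho) = \frac{1-\rho}{\rho} A(\rho), \qquad A^\dagger(\rho) = \frac{\rho}{1-\rho} C(\rho) \, .
\end{equation}
Then $(\mathbf M)$ means that $A/C$ and $A^\dagger/C^\dagger$ are both non-decreasing.

\begin{rem}
The criterion is easily checked on examples.
\begin{itemize}
\item It holds if $A,C$ are concave, $A$ is non-decreasing and $C$ is non-increasing, which are the assumptions $(\mathbf{L1})$, $(\mathbf{L2})$ of \cite{BL12}. Indeed $A'/A \leq 1/\rho$ and $-C'/C \leq 1/(1-\rho)$ in this case.
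\item For $C = b(1-\rho)$ and $A = \rho^n$, the middle term of \eqref{eq: M} is $n(1-\rho)+\rho$. The criterion holds for $n \leq 2$ and fails for $n \geq 3$.
\item It holds for the contact process $C = b \gs$, $A = \rho$. It fails for the quadratic contact process $C = b \rho \gs$, $A=\rho$.
\item For the Ising rates of \cite{DFL}, $C = (1-\rho)(1+bm)^2$ and $A = \rho(1-bm)^2$ with $m = 2\rho-1$ and $|b|<1$. The middle term is $1 - 2b(1-m^2)/(1-b^2m^2)$, so the criterion is $|b| \leq 1/2$. It fails for $b<-1/2$, although $F$ is then strictly decreasing.
\end{itemize}
\end{rem}

We turn to the current alone. The next theorem identifies the hydrodynamic equations which are compatible with a breakdown.

\begin{thm}
\label{thm: current}
Let $F$ be a polynomial with $F(0) \geq 0 \geq F(1)$, let $\gl \neq 0$ and $\varphi = 0$.
\begin{enumerate}
\item[(i)] If $F(1/2) = 0$, then for all rates with $C-A=F$, the quantities $\overline\Psi_L$, $\underline\Psi_L$, $\Psi^\st_L$ converge to $\gl^2/8$ as $L \to \infty$.
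\item[(ii)] If $F(1/2) \neq 0$, there is a local rate $c$ with $C-A=F$ for which $(\gl,0)$ is in the time dependent regime. This persists under small perturbations of $c$. If $F(0)>0>F(1)$, the rate can be chosen strictly positive.
\end{enumerate}
\end{thm}

Theorem \ref{thm: homogeneous} ignores the boundary layers, which carry all the information on the currents injected by the reservoirs. For a smaller family of models, the principle is exact at every size and for the whole current profile.

\begin{thm}
\label{thm: finite}
Let $L$ be arbitrary and allow $C$ or $A$ to vanish identically. Suppose that $C^\dagger e^b + A^\dagger e^{-b} - C - A$ is concave on $[0,1]$ for every $b \in \bbR$. If $X$ is a trajectory with $\rho_T = \rho_0$, then its time average $\widehat X$ is a static trajectory and
\[
I_T(X) \geq I_T(\widehat X) \, .
\]
\end{thm}

Following \cite{BDGJL}, the long time rate function of a current profile $q$ is the infimum of $I_T(X)/T$ over $T$ and over the trajectories with $\rho_T=\rho_0$ and mean current $q$. Theorem \ref{thm: finite} says that static trajectories suffice in this infimum. It applies to
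\[
A = a_1 \rho + a_2 \rho^2, \qquad C = b_1(1-\rho) + b_2(1-\rho)^2, \qquad a_i,b_i \geq 0 \, ,
\]
and in particular to the purely dissipative model $C=0$, $A = \rho^2$.

Finally, the limits in $N$ and $T$ can be exchanged. For the weakly asymmetric exclusion process on a torus, this question was studied in \cite{BGL}.

\begin{prop}
\label{prop: exchange}
Suppose that $c>0$ and set $\Lambda_N = \lim_{T \to \infty} \frac1T \log \bbE [e^{W_{N,T}}]$. Then $\overline\Psi_L$ and $\underline\Psi_L$ are the upper and lower limits of $\Lambda_N/(2NL)$ as $N \to \infty$.
\end{prop}

\begin{rem}
In the time dependent regime, we prove that a travelling wave beats all the slowly varying trajectories. We do not prove that the optimal trajectory is itself a travelling wave. The observable in Theorem \ref{thm: breakdown} and the rate in Theorem \ref{thm: current} depend on $\gl$, and their range is not estimated.
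\end{rem}

\section{Modified dynamics and a priori estimates}
\label{sec: drifts}

Throughout the proofs, $K$ denotes a constant independent of $N,L,T$, which may change from line to line. We take $T \geq 2$.

\subsection{Density dependent drifts}

For $G \in \bbR$, let $\Phi^G$ be the function $\Phi$ associated with the rates $Ce^G, Ae^{-G}$. For all real numbers $E,G$,
\begin{equation}
\label{eq: dual}
\begin{split}
\ell(\rho,j,\gk) = {}& E \big( j + \tfrac12 \partial_x \rho \big) - \tfrac12 \gs E^2 + G\gk - C(e^G-1) - A(e^{-G}-1) \\
& + \frac{(j + \frac12 \partial_x \rho - \gs E)^2}{2\gs} + \Phi^G(\rho,\gk) \, .
\end{split}
\end{equation}
The last two terms are non-negative. The function $\Phi^G(\rho,\cdot)$ vanishes at $\gk_G = Ce^G - Ae^{-G}$, and its second derivative is $(\gk^2+4AC)^{-1/2}$. Together with the definition of $\Phi^G$ as a supremum, this gives, for $0<h \leq 1$,
\begin{equation}
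\label{eq: Phi}
h \, |\gk - \gk_G| - (Ce^G + Ae^{-G}) \, h^2 \; \leq \; \Phi^G(\rho,\gk) \; \leq \; \frac{(\gk-\gk_G)^2}{4 \sqrt{AC}} \, .
\end{equation}

We say that $p \in C^1([0,1])$ is \emph{admissible} if $0 \leq \gs p' \leq 1$. We then set
\[
D_p = \tfrac12 - \gs p', \qquad F_p = Ce^p - Ae^{-p}, \qquad U_p = \tfrac{\gl^2}{2} \gs + C(e^p-1) + A(e^{-p}-1) \, .
\]
The modified dynamics associated with $p$ is
\[
j = -D_p(\rho) \, \partial_x \rho + \gl \gs(\rho), \qquad \gk = F_p(\rho) \, .
\]
Note that $D_p$ may be negative. The deviation from this dynamics is measured by
\[
\cR_p(X) = \Big\bra \frac{(j + D_p \, \partial_x \rho - \gl \gs)^2}{2\gs} + \Phi^{p(\rho)}(\rho,\gk) + \frac12 \, p' (1-\gs p') (\partial_x \rho)^2 \Big\ket_* \; \geq 0 \, .
\]

\begin{lem}
\label{lem: drift}
For every admissible $p$ and every trajectory $X$,
\[
\cJ(X) \leq \big\bra (V + U_p)(\rho) \big\ket - \cR_p(X) + K \Big( \frac1L + \frac1T \Big) \, ,
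\]
where $K$ depends only on $\gl$, $p$ and an upper bound on $C,A$.
\end{lem}

\begin{proof}
Let $\chi : [-L,L] \to [0,1]$ be smooth, compactly supported in $(-L,L)$ and equal to $1$ on $[-L+1,L-1]$, with derivatives bounded uniformly in $L$. We apply \eqref{eq: dual} with $G = \chi(x) p(\rho)$ and $E = \gl + \partial_x G$. Writing $\gl_\chi = \gl + \chi' p(\rho)$, so that $E = \gl_\chi + \chi p' \partial_x \rho$, we get
\begin{equation}
\label{eq: identity}
\begin{split}
\gl j - \ell = {}& \tfrac12 \gs \gl_\chi^2 + C(e^G-1) + A(e^{-G}-1) - R \\
& - (j \, \partial_x G + \gk G) + \gl_\chi \big( \gs \chi p' - \tfrac12 \big) \partial_x \rho \, ,
\end{split}
\end{equation}
with
\[
R = \frac{(j + \frac12 \partial_x \rho - \gs E)^2}{2\gs} + \Phi^G(\rho,\gk) + \frac12 \, \chi p' (1 - \gs \chi p') (\partial_x \rho)^2 \geq 0 \, .
\]
Since $\chi = 1$ on $[-L+1,L-1]$, we have $\bra R \ket \geq \cR_p(X)$. For the same reason, the average of the first three terms of \eqref{eq: identity} differs from $\bra U_p \ket$ by at most $K/L$.

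The last term of \eqref{eq: identity} has the form $h(x,\rho) \partial_x \rho$. Let $H(x,\rho) = \int_0^\rho h(x,r) dr$. This term equals $\frac{d}{dx} H(x,\rho(t,x)) - (\partial_x H)(x,\rho)$. Both $H$ and $\partial_x H$ are bounded, and $\partial_x H$ vanishes for $|x| \leq L-1$. Its average is thus at most $K/L$.

It remains to bound $\bra j \partial_x G + \gk G \ket$. Let $\Pi' = p$ and let $(\rho_n,j_n,\gk_n)$ be a mollification of $X$ in space. It satisfies the conservation law on the support of $\chi$, so that
\begin{equation}
\label{eq: chain}
\int_0^T \!\! \int_{-L}^L \Big( j_n \, \partial_x \big( \chi p(\rho_n) \big) + \gk_n \, \chi p(\rho_n) \Big)
= \int_{-L}^L \chi \, \big[ \Pi(\rho_n(T)) - \Pi(\rho_n(0)) \big] \, .
\end{equation}
The right hand side is bounded by $2L \|p\|_\infty$. On the left, $j_n \to j$ in $\mathbb L^2$ and $\gk_n \to \gk$ in $\mathbb L^1$. Along a subsequence, $\chi p(\rho_n) \to G$ in $\mathbb L^2([0,T],\mathbb H^1)$ and boundedly almost everywhere. Hence $|\bra j \partial_x G + \gk G \ket| \leq \|p\|_\infty/T$.
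\end{proof}

\begin{lem}
\label{lem: energy}
There is a constant $K$, depending only on $\gl$ and an upper bound on $C,A,|V|$, such that every trajectory satisfies
\[
\big\bra j^2 + (\partial_x \rho)^2 \big\ket_* \leq K \big( K - \cJ(X) \big) \, .
\]
\end{lem}

\begin{proof}
The function $p(\rho) = 2\rho$ is admissible. As $\gs \leq 1/4$,
\[
\cR_p(X) \geq \big\bra 2 (j + D_p \partial_x \rho - \gl \gs)^2 + \tfrac12 (\partial_x \rho)^2 \big\ket_* \, ,
\]
and Lemma \ref{lem: drift} gives $\cR_p(X) \leq K - \cJ(X)$.
\end{proof}

We will use this estimate together with the elementary bound
\begin{equation}
\label{eq: mollify}
\bra | \rho^r - \rho | \ket \leq r \, \big\bra (\partial_x \rho)^2 \big\ket_*^{1/2} + \frac{2}{L} \, ,
\end{equation}
in which the last term accounts for the region $|x| > L-2$.

\subsection{Regular trajectories}

Let $w,g$ be smooth functions on $\bbR$ with a common period, such that $0<w<1$, and let $v \in \bbR$. The associated \emph{wave} is
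\[
\rho = w(x-vt), \qquad j = g(x-vt), \qquad \gk = (g' - v w')(x-vt) \, .
\]
Its \emph{value} is the mean of $\gl j + V(\rho) - \ell(\rho,j,\gk)$ over a period.

\begin{lem}
\label{lem: gluing}
For a wave of value $m$, there is a regular trajectory $X$ starting from $\gamma$ with $\cJ(X) \geq m - K(1/L+1/T)$. If $w,g$ are constant, then also $\Psi^\st_L \geq m - K/L$.
\end{lem}

\begin{proof}
Let $\chi$ be as above and let $\chi_0(t) \in [0,1]$ be smooth, with $\chi_0(0)=0$ and $\chi_0(t) = 1$ for $t \geq 1$. Set
\[
\rho = \gamma + \chi \chi_0 \big( w(x-vt) - \gamma \big), \qquad j = \chi \chi_0 \, g(x-vt), \qquad \gk = \partial_t \rho + \partial_x j \, .
\]
The density stays in a fixed compact subset of $(0,1)$, on which $\gs,C,A$ are positive, and $\partial_x \rho, j, \gk$ are bounded uniformly in $L,T$. Thus $\ell$ is bounded. The trajectory coincides with the wave outside a set of measure $K(L+T)$, and the first claim follows. For the second one, take $\chi_0 = 1$.
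\end{proof}

\subsection{Back to the particle system}

We recall three results of \cite{BL12}, which require neither concavity nor monotonicity of the rates. They concern the empirical density and the two integrated empirical currents, seen as a path in the Skorohod space built on the weak topology.
\begin{itemize}
\item (Theorem 2.3.) The large deviation upper bound holds at speed $N$ for closed sets. The rate function is infinite unless the path comes from a trajectory $X$, and it is then at least $I_T(X)$.
\item (Theorem 2.4.) The lower bound holds for the neighborhoods of a regular trajectory starting from $\gamma$, with cost $I_T(X)$.
\item (Theorem 3.1.) For every $\gep>0$,
\[
\lim_{r \to 0} \limsup_{N \to \infty} \frac1N \log \bbP \Big( \Big| \int_0^T dt \, \Big( \frac1N \sum_x \varphi(\tau_x \eta_t) - \int_{-L}^L V(\rho^{N,r}_t) \Big) \Big| > \gep \Big) = - \infty \, .
\]
\end{itemize}
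In \cite{BL12} the rate function is written as a supremum over test functions. By the Riesz theorem and the superlinear growth of $\Phi$, this supremum is finite only if the integrated currents have time derivatives $j \in \mathbb L^2$ and $\gk \in \mathbb L^1$, and it is then equal to \eqref{eq: cost}.

\begin{prop}
\label{prop: micro}
For every closed set $\cC$ of density paths,
\[
\limsup_{N \to \infty} \frac{1}{2NLT} \log \bbE \big[ e^{W_{N,T}} \mathbf 1_{\{\rho^N \in \cC\}} \big] \leq \sup_{X : \, \rho \in \cC} \cJ(X) + \frac KL \, .
\]
For every regular trajectory $X$ starting from $\gamma$,
\[
\liminf_{N \to \infty} \frac{1}{2NLT} \log \bbE \big[ e^{W_{N,T}} \big] \geq \cJ(X) \, .
\]
\end{prop}

\begin{proof}
For $b \in \bbR$, the exponential martingale associated with $\frac bN \sum_x Q_t(x)$ has a compensator of rate
\[
\frac{N^2}{2} \sum_x \Big[ \eta(x)(1-\eta(x+1)) (e^{b/N}-1) + \eta(x+1)(1-\eta(x)) (e^{-b/N}-1) \Big] \, .
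\]
The terms of first order in $b/N$ telescope, so this rate is at most $K_b NL$. As $\varphi$ is bounded, we get for every $b \in \bbR$, every $t \geq 0$ and every initial configuration
\begin{equation}
\label{eq: moments}
\bbE_\eta \big[ e^{b W_{N,t}} \big] \leq e^{K_b NLt} \, .
\end{equation}
By \eqref{eq: moments} and the Cauchy--Schwarz inequality, events of super-exponentially small probability can be discarded. We may therefore replace the second term of $W_{N,T}$ by $N \iint V(\rho^{N,r})$, with an error which vanishes at the exponential scale as $r \to 0$. The new exponent is $N$ times a continuous functional of the path, and its tails are controlled by \eqref{eq: moments}.

The two halves of Varadhan's lemma now give both bounds, with $\cJ(X)$ replaced by $\cJ(X) + \bra V(\rho^r) - V(\rho) \ket$. For a regular trajectory, the correction vanishes as $r \to 0$. In general, by \eqref{eq: mollify} and Lemma \ref{lem: energy}, it is at most $Kr(K - \cJ(X)) + K/L$. It remains to take the supremum over $X$ and to let $r$ tend to $0$.
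\end{proof}

\section{The homogeneous regime}
\label{sec: homogeneous}

\begin{proof}[Proof of Theorem \ref{thm: homogeneous}]
Let $m$ be the maximum in the statement. For $\rho_1 \in (0,1)$, the constant wave $w = \rho_1$, $g = \gl \gs(\rho_1)$ has the value
\[
\tfrac{\gl^2}{2} \gs(\rho_1) + V(\rho_1) - \Phi(\rho_1,0) \, .
\]
By Lemma \ref{lem: gluing} and Proposition \ref{prop: micro}, the lower limits of $\underline\Psi_L$ and $\Psi^\st_L$ are at least $m$.

Conversely, Lemma \ref{lem: drift} and Proposition \ref{prop: micro} show that for every admissible $p$
\begin{equation}
\label{eq: upper}
\limsup_{L \to \infty} \; \max \big( \overline\Psi_L, \Psi^\st_L \big) \leq \max_{[0,1]} \, (V + U_p) \, .
\end{equation}
For fixed $\rho$, the quantity $U_p(\rho)$ is minimal when $p(\rho)$ equals
\begin{equation}
\label{eq: Gstar}
G_*(\rho) = \frac12 \log \frac{A(\rho)}{C(\rho)} \, ,
\end{equation}
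and the minimum is $\frac{\gl^2}{2} \gs - (\sqrt C - \sqrt A)^2$. Assumption $(\mathbf M)$ reads $0 \leq \gs G_*' \leq 1$. Thus $G_*$ would be admissible if it were regular at $0$ and $1$, and we only need to truncate it.

Let $\zeta_\gd : [0,1] \to [0,1]$ be smooth, compactly supported in $(0,1)$ and equal to $1$ on $[\gd,1-\gd]$. Define an admissible function by $p' = \zeta_\gd G_*'$ and $p(1/2) = G_*(1/2)$. It coincides with $G_*$ on $[\gd,1-\gd]$. For $0<\rho \leq \gd$, we have $G_*(\rho) \leq p(\rho) \leq G_*(\gd)$, so that
\[
\big( Ce^p + Ae^{-p} - 2 \sqrt{AC} \big)(\rho) \leq C(\rho) \sqrt{A(\gd)/C(\gd)} \, .
\]
The right hand side tends to $0$ with $\gd$, uniformly in $\rho \leq \gd$. If $C(0)>0$, this is because $A(0)=0$. If $C(0)=0$, it is because the non-decreasing function $A/C$ is bounded near $0$. The interval $[1-\gd,1]$ is treated in the same way, exchanging the roles of $A$ and $C$. Hence the right hand side of \eqref{eq: upper} tends to $m$ as $\gd \to 0$.
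\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: current} (i)]
Taking $p=0$ in \eqref{eq: upper} gives the upper bound $\gl^2/8$. Since $C(1/2) = A(1/2)$, this is also the value of the constant wave $w = 1/2$, $g = \gl/4$.
\end{proof}

\section{The time dependent regime}
\label{sec: time dependent}

The proof is based on one observable, $\bra \gs(\rho) f(\rho) \ket$, where $f$ is the reaction term of a modified dynamics. We first show that this dynamics has waves on which the observable is not zero. We then show that the observable is small on all slow trajectories which almost follow the modified dynamics. A small bias in its favor therefore selects moving trajectories.

In sections \ref{sec: waves} to \ref{sec: comparison}, we fix $\gl \neq 0$, an admissible function $p$ and a Lipschitz function $f$ on $[0,1]$ with the following property.

\begin{hyp}[\textbf{W}]
There are $\theta \in \{0,1\}$, an open interval $\cO$ with closure in $(0,1) \setminus \{1/2\}$ and $\rho_0 \in \cO$, such that $f$ is smooth on $\cO$ and
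\[
\gs p' = \theta \ \text{ on } \cO, \qquad f(\rho_0) = 0, \qquad (1-2\theta) f'(\rho_0) > 0 \, .
\]
\end{hyp}

On $\cO$, the coefficient $D_p$ is equal to the constant $D = \frac12 - \theta$.

\subsection{Travelling waves}
\label{sec: waves}

\begin{lem}
\label{lem: wave}
There are $v \in \bbR$ and a non-constant periodic function $w : \bbR \to \cO$ such that
\begin{equation}
\label{eq: wave}
D w'' + \big( v - \gl \gs'(w) \big) w' + f(w) = 0 \, .
\end{equation}
The mean $s$ of $\gs(w) f(w)$ over a period is not zero.
\end{lem}

\begin{proof}
Set $\omega^2 = f'(\rho_0)/D > 0$ and $b = (v - \gl \gs'(\rho_0))/D$, and let $v$ vary so that $b \in [-\omega,\omega]$. Consider the solution with $w(0) = \rho_0 + a$ and $w'(0) = 0$, for $a>0$ small. As $a \to 0$, the function $(w-\rho_0)/a$ converges in $C^2$ on bounded intervals, uniformly in $b$, to a solution of
\[
y'' + b y' + \omega^2 y = 0 \, .
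\]
Hence $w$ stays in $\cO$ until its next local maximum $\rho_0 + a'$. The number $a'$ depends continuously on $b$, and
\[
\lim_{a \to 0} \frac{a'}{a} = \exp \Big( - \frac{\pi b}{\sqrt{\omega^2 - b^2/4}} \Big) \, .
\]
For small $a$, we thus have $a'>a$ if $b=-\omega$ and $a'<a$ if $b = \omega$. For some intermediate value, $a'=a$ and the solution is periodic.

Multiplying \eqref{eq: wave} by $\gs(w)$ and averaging over a period shows that $s$ is the mean of $D \gs'(w) (w')^2$. This is not zero, because $\gs'$ does not vanish on $\cO$.
\end{proof}

With $g = -Dw' + \gl \gs(w)$, equation \eqref{eq: wave} says that the wave $(w,g,v)$ has the non-conservative current $\gk = f(\rho)$.

\subsection{Slow trajectories}

For a trajectory $X$, we set
\[
d(X) = \big\bra \, | j + D_p(\rho) \partial_x \rho - \gl \gs(\rho) | + | \gk - f(\rho) | \, \big\ket_* \, .
\]

\begin{lem}
\label{lem: slow}
For all $B, h>0$, there is $\gd_0>0$, depending only on $B,h,\gl,p,f$, with the following property. If $\bra j^2 \ket_* \leq B$ and if $d(X)$, $\osc(\rho)$, $1/L$, $1/T$ are all at most $\gd_0$, then
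\[
\big| \bra \gs(\rho) f(\rho) \ket \big| \leq h \, .
\]
\end{lem}

\begin{proof}
We use an approximate and truncated form of the identity $j \gk = \partial_x(j^2/2)$, which holds for static trajectories. In this proof $K$ depends only on $\gl,p,f$.

\medskip
\noindent
{\bf Step 1.}
Let $\iota$ be a smooth probability density supported in $(0,1)$. For $t \leq T-1$, set $\tilde j(t,x) = \int du \, \iota(u) j(t+u,x)$. The conservation law and $\int \iota' = 0$ imply that $\tilde j(t,\cdot)$ is absolutely continuous, with $\partial_x \tilde j = f(\rho_t) + S_t$ and
\[
S_t = \int_0^1 du \, \Big[ \iota(u) \big( \gk_{t+u} - f(\rho_{t+u}) \big) + \iota(u) \big( f(\rho_{t+u}) - f(\rho_t) \big) + \iota'(u) (\rho_{t+u} - \rho_t) \Big] \, .
\]
For $t>T-1$, we set $\tilde j = S = 0$. Then
\[
\bra |S| \ket_* \leq d(X) + K \osc(\rho), \qquad \bra \tilde j^2 \ket_* \leq B \, .
\]

\medskip
\noindent
{\bf Step 2.}
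Let $\zeta(x) \in [0,1]$ be smooth, supported in $(-L+1,L-1)$ and equal to $1$ on $[-L+2,L-2]$, with $|\zeta'| \leq 2$. For $n \geq 1$, let $g_n(y) = \max(-n,\min(y,n))$ and let $\Theta_n$ be its primitive vanishing at $0$. Then $|\Theta_n(y)| \leq n|y|$ and $|y - g_n(y)| \leq y^2/n$. An integration by parts gives
\[
\big\bra \zeta \, g_n(\tilde j) \, (f(\rho) + S) \big\ket = - \big\bra \zeta' \, \Theta_n(\tilde j) \big\ket \, .
\]
Since $\zeta'$ is supported in two intervals of length $1$, the right hand side is bounded by $K n \sqrt{B/L}$. Removing the truncation, we obtain
\begin{equation}
\label{eq: slow 1}
\big| \bra \zeta \, \tilde j f(\rho) \ket \big| \leq K \Big( n \big( d(X) + \osc(\rho) \big) + n \sqrt{B/L} + B/n \Big) \, .
\end{equation}

\medskip
\noindent
{\bf Step 3.}
In the product $j_{t+u} f(\rho_t)$, we replace $\rho_t$ by $\rho_{t+u}$. As $|\rho_{t+u} - \rho_t| \leq 1$, the Cauchy--Schwarz inequality bounds the error by $K \sqrt{B \osc(\rho)}$. Next we replace the time interval $[u,T-1+u]$ by $[0,T]$, with an error at most $K \sqrt{B/T}$. Thus
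\begin{equation}
\label{eq: slow 2}
\big| \bra \zeta \, \tilde j f(\rho) \ket - \bra \zeta \, j f(\rho) \ket \big| \leq K \Big( \sqrt{B \osc(\rho)} + \sqrt{B/T} \Big) \, .
\end{equation}
Finally $D_p(\rho) f(\rho) \partial_x \rho$ is the space derivative of a bounded function of $\rho$, so its average against $\zeta$ is at most $K/L$. By the definition of $d(X)$,
\begin{equation}
\label{eq: slow 3}
\big| \bra \zeta \, j f(\rho) \ket - \gl \bra \gs(\rho) f(\rho) \ket \big| \leq K \big( d(X) + 1/L \big) \, .
\end{equation}
We add \eqref{eq: slow 1}, \eqref{eq: slow 2}, \eqref{eq: slow 3} and divide by $|\gl|$. The lemma follows by choosing first $n$ large and then $\gd_0$ small.
\end{proof}

\subsection{Comparison of the two strategies}
\label{sec: comparison}

The next proposition is uniform in the rates. This is what allows us to treat Theorems \ref{thm: breakdown} and \ref{thm: current} together.

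\begin{prop}
\label{prop: comparison}
Assume $(\mathbf W)$ and let $s$ be as in Lemma \ref{lem: wave}. For every $K_0$, there is $\gep_0>0$ with the following property. Let $|\gep| \leq \gep_0$ with $\gep s>0$. Suppose that the rates, the function $V$ and a number $P$ satisfy
\begin{align}
& C, \, A, \, |V| \leq K_0, \qquad |F_p - f| \leq K_0 |\gep|, \qquad V + U_p \leq P + \gep \gs f + K_0 \gep^2 && \text{on } [0,1], \label{eq: hyp 1} \\
& C, \, A \geq 1/K_0, \qquad V + U_p \geq P + \gep \gs f - K_0 \gep^2 && \text{on } \cO. \label{eq: hyp 2}
\end{align}
Then $(\gl,\varphi)$ is in the time dependent regime.
\end{prop}

\begin{proof}
In Steps 1 and 2, $K$ depends only on $\gl,p,f,K_0$. We take $\gep_0 \leq 1$. The hypotheses at a point of $\cO$ show that $|P| \leq K$.

\medskip
\noindent
{\bf Step 1.} {\it The wave.}
We apply \eqref{eq: identity}, with $\chi=1$, to the wave of Lemma \ref{lem: wave}. Here
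\[
j \partial_x G + \gk G = \partial_x (jG) + \partial_t \Pi(\rho) \, ,
\]
so both terms on the second line of \eqref{eq: identity} have mean zero. The first term of $R$ vanishes by the choice of $g$, and the third one vanishes because $\gs p' \in \{0,1\}$ on $\cO$. By \eqref{eq: Phi}, the remaining one satisfies
\[
\Phi^{p(w)}(w,f(w)) \leq K (f - F_p)^2(w) \leq K \gep^2 \, .
\]
The value of the wave is thus at least $P + \gep s - K \gep^2$. If $\gep_0$ is small, Lemma \ref{lem: gluing} and Proposition \ref{prop: micro} give, for all $L,T$ large enough,
\begin{equation}
\label{eq: fast}
\liminf_{N \to \infty} \frac{1}{2NLT} \log \bbE \big[ e^{W_{N,T}} \big] \geq P + \frac34 \gep s \, .
\end{equation}

\medskip
\noindent
{\bf Step 2.} {\it The slow trajectories.}
By Lemma \ref{lem: energy}, there is $B$, depending only on $\gl,p,f,K_0$, such that
\begin{equation}
\label{eq: B}
\cJ(X) \geq P \quad \Longrightarrow \quad \big\bra j^2 + (\partial_x \rho)^2 \big\ket_* \leq B \, .
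\end{equation}
Let $\gd_0$ be given by Lemma \ref{lem: slow} for this $B$ and $h = |s|/8$. We claim that, if $\gep_0$ is small and $1/L, 1/T \leq \min(\gd_0,\gep^2)$,
\begin{equation}
\label{eq: slow}
\osc(\rho) \leq \gd_0 \quad \Longrightarrow \quad \cJ(X) \leq P + \frac14 \gep s \, .
\end{equation}
We may suppose that $\cJ(X) \geq P$. Lemma \ref{lem: drift} and \eqref{eq: hyp 1} give
\begin{equation}
\label{eq: key}
\cJ(X) \leq P + \gep \bra \gs(\rho) f(\rho) \ket - \cR_p(X) + K \gep^2 \, .
\end{equation}
In particular $\cR_p(X) \leq K |\gep|$. The Cauchy--Schwarz inequality then bounds the first term of $d(X)$ by $K \sqrt{|\gep|}$. The same bound holds for the second term, by $|F_p - f| \leq K_0 |\gep|$ and the first inequality of \eqref{eq: Phi} with $\sqrt{|\gep|}$ in place of $h$. Hence $d(X) \leq \gd_0$ if $\gep_0$ is small. Lemma \ref{lem: slow} applies, and \eqref{eq: key} becomes
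\[
\cJ(X) \leq P + \frac18 \gep s + K \gep^2 \, .
\]
This proves \eqref{eq: slow} for $\gep_0$ small.

\medskip
\noindent
{\bf Step 3.} {\it Conclusion.}
From now on $\gep$ and the model are fixed. A static trajectory has $\osc(\rho) = 0$, so \eqref{eq: fast} and \eqref{eq: slow} give $\underline\Psi_L \geq \Psi^\st_L + \gep s/2$ for $L$ large.

Let $\cC$ be the set of density paths such that $\osc(\rho^\gd) \leq \gd$. It is closed, since $\rho \mapsto \osc(\rho^\gd)$ is continuous by dominated convergence. Let $L,T \geq 1/\gd$, and let $X$ be a trajectory with $\rho \in \cC$ and $\cJ(X) \geq P$. By \eqref{eq: mollify} and \eqref{eq: B},
\[
\osc(\rho) \leq \gd + 2 \big( \gd \sqrt B + 2 \gd \big) \leq \gd_0 \, ,
\]
provided $\gd$ is small. Thus $\cJ \leq P + \gep s/4$ on all the trajectories with $\rho \in \cC$. Proposition \ref{prop: micro} and \eqref{eq: fast} yield
\[
\limsup_{N \to \infty} \frac{1}{2NLT} \log \widehat\bbP_{N,T} \big( \rho^N \in \cC \big) \leq - \frac12 \gep s + \frac KL \, .
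\]
Both conditions of Definition \ref{def: TD} hold for $\gd$ small enough.
\end{proof}

\subsection{The criterion is necessary}

\begin{proof}[Proof of Theorem \ref{thm: breakdown}]
Recall the definition \eqref{eq: Gstar} of $G_*$. The set on which $\gs G_*' \notin [0,1]$ is open and not empty, so it contains a point $\rho_0 \neq 1/2$. Take $\theta = 0$ if $\gs G_*'(\rho_0) < 0$, and $\theta = 1$ if $\gs G_*'(\rho_0) > 1$.

Let $\cO$ be a small interval around $\rho_0$. Let $\zeta : [0,1] \to [0,1]$ be smooth, compactly supported in $(0,1)$ and equal to $1$ on $\cO$. Define an admissible function $p$ and a function $f$ by
\[
p' = \theta \zeta/\gs, \qquad p(\rho_0) = G_*(\rho_0), \qquad f = F_p \, .
\]
On $(0,1)$ we have $f = 2 \sqrt{AC} \, \sinh(p - G_*)$. Hence $f(\rho_0) = 0$ and
\[
f'(\rho_0) = \frac{2 \sqrt{AC}}{\gs} \, \big( \theta - \gs G_*' \big) \Big|_{\rho_0} \, ,
\]
which has the sign of $1-2\theta$. Assumption $(\mathbf W)$ holds.

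For $|\gep| \leq 1$, choose a polynomial $V$ such that $|V + U_p - \gep \gs f| \leq \gep^2$ on $[0,1]$, and a local function $\varphi$ with $\nu_\rho(\varphi) = V(\rho)$. Conditions \eqref{eq: hyp 1}, \eqref{eq: hyp 2} hold with $P=0$ and a constant $K_0$ independent of $\gep$. Proposition \ref{prop: comparison} applies when $\gep$ is small and has the sign of $s$.
\end{proof}

\subsection{The current alone}

We now have $V=0$. The role of the observable is played by $C+A$, which is not determined by the hydrodynamic equation.

\begin{proof}[Proof of Theorem \ref{thm: current} (ii)]
Exchanging particles and holes changes the signs of $\gl$ and of $F(1/2)$, so we may suppose that $F(1/2)<0$. We use a constant function $p = G \in (0,1]$, for which $\theta=0$. Set $\alpha = \tanh(G/2)$. For any rates with $C-A=F$,
\begin{equation}
\label{eq: algebra}
F_p = 2C \sinh G + F e^{-G}, \qquad U_p = \tfrac{\gl^2}{2} \gs + \alpha (F_p + F) \, .
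\end{equation}
Given a number $P$, define the polynomial
\[
Y = \frac{P}{\alpha} - \frac{\gl^2}{2\alpha} \gs - F, \qquad \text{so that} \qquad U_p = P + \alpha (F_p - Y) \, .
\]

\medskip
\noindent
{\bf Step 1.} {\it Choice of $G$ and $P$.}
Let $F_G = \max(Fe^G, Fe^{-G})$. For $h>0$, choose $P$ such that
\[
\frac P\alpha = \max_{[0,1]} \Big( \frac{\gl^2}{2\alpha} \gs + F + F_G \Big) + h \, ,
\]
and let $\rho_1$ be a point where the maximum is reached. Then $Y > F_G$ on $[0,1]$ and $Y(\rho_1) = F_G(\rho_1) + h$.

As $G \to 0$, the coefficient $\gl^2/\alpha$ diverges while $F+F_G$ remains bounded, so $\rho_1 \to 1/2$. We fix $G$ small enough to have $F(\rho_1)<0$, $Y''>0$ on $[0,1]$ and $Y(1)>0$. For $h$ small, $Y(\rho_1)<0$. By convexity, $Y$ has a zero $\rho_0 \in (\rho_1,1)$ with $Y'(\rho_0)>0$. At most one value of $h$ gives $\rho_0 = 1/2$, and we avoid it.

\medskip
\noindent
{\bf Step 2.} {\it Reference rates.}
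Let $F_+ = \max(F,0)$ and $\bar C = (Y - Fe^{-G})/(2 \sinh G)$. The inequality $Y>F_G$ is equivalent to $\bar C > F_+$. Define
\[
C_0 = \min \big( \bar C, \, F_+ + n \gs \big), \qquad A_0 = C_0 - F, \qquad f = 2 C_0 \sinh G + F e^{-G} \, ,
\]
where $n$ is so large that $C_0 = \bar C$ on an interval $\cO$ around $\rho_0$. We take $\cO$ with closure in $(0,1) \setminus \{1/2\}$. The function $f$ is Lipschitz, $f \leq Y$ on $[0,1]$ and $f = Y$ on $\cO$. Assumption $(\mathbf W)$ holds.

Moreover $C_0, A_0 \geq a \gs$ for some $a>0$. Near each endpoint, $C_0 = F_+ + n\gs$ coincides with a polynomial, and $C_0(0) = F(0)$, $C_0(1) = 0$. Hence $C_0 = (1-\rho) F(0) + \gs b$ for a function $b$ which is continuous on $[0,1]$.

\medskip
\noindent
{\bf Step 3.} {\it The microscopic rates.}
Choose a polynomial $b_\gep$ within uniform distance $\gep^2$ of $b + \gep f/(2 \alpha \sinh G)$, and set
\[
C = (1-\rho) F(0) + \gs b_\gep, \qquad A = C - F \, .
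\]
These are polynomials with $C(1) = A(0) = 0$, and $C,A \geq a \gs/2$ for $\gep$ small. By \eqref{eq: algebra}, uniformly on $[0,1]$,
\[
F_p = f + \frac{\gep}{\alpha} \gs f + O(\gep^2), \qquad U_p = P + \alpha (f-Y) + \gep \gs f + O(\gep^2) \, .
\]
Thus \eqref{eq: hyp 1}, \eqref{eq: hyp 2} hold with $V=0$ and a constant $K_0$ independent of $\gep$. We can choose $K_0$ so that they also hold for all rates within uniform distance $\gep^2$ of $C,A$. Proposition \ref{prop: comparison} applies to all these rates when $\gep$ is small and has the sign of $s$.

It remains to realize $C,A$ by a local function. A theorem of Bernstein (see \cite{PR}) states that a polynomial which is positive on $[0,1]$ has positive coefficients in the basis $\{ \binom ki \rho^i (1-\rho)^{k-i} \}_{0 \leq i \leq k}$, for all $k$ large enough. After factoring out powers of $\rho$ and $1-\rho$, it follows that the polynomials $C/(1-\rho)$ and $A/\rho$, which are positive on $(0,1)$, have non-negative coefficients $c_i$ and $a_i$ in such a basis. When exactly $i$ of the sites $1,\dots,k$ are occupied, set $c(\eta) = c_i$ if $\eta(0)=0$ and $c(\eta) = a_i$ if $\eta(0)=1$. This rate has the averages $C,A$. If $F(0)>0>F(1)$, both polynomials are positive on $[0,1]$, and so $c>0$.
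\end{proof}

\section{Systems of finite size}
\label{sec: finite}

For conservative dynamics, the validity of the additivity principle was deduced in \cite{BDGJL} from the convexity of the cost. Here the cost is in general not convex. We apply the same argument after a time reversal, of the kind which underlies the fluctuation relation in \cite{BDGJL}.

\begin{proof}[Proof of Theorem \ref{thm: finite}]
Write $\widehat X = (\hat\rho, \hat j, \hat\gk)$. Since $\rho_T = \rho_0$, we have $\partial_x \hat j = \hat\gk$ and $\widehat X$ is a static trajectory. Let $z(\rho) = \log(\rho/(1-\rho))$, let $\bar z$ be the affine function on $[-L,L]$ with $\bar z(\pm L) = z(\bar\rho_\pm)$, and set
\[
\cB = \int_{-L}^L \big( \hat j \, \bar z' + \hat\gk \, \bar z \big) \, .
\]

\medskip
\noindent
{\bf Step 1.}
Let $\zeta_\gd$ be as in section \ref{sec: homogeneous} and define $z_\gd$ by $z_\gd' = \zeta_\gd/\gs$ and $z_\gd(1/2) = 0$. For $\gd$ small, the function $H = z_\gd(\rho) - \bar z$ is bounded, belongs to $\mathbb L^2([0,T],\mathbb H^1)$ and vanishes at $\pm L$. Let $\chi$ be a smooth function compactly supported in $(-L,L)$. By \eqref{eq: chain}, the conservation law and $\rho_T = \rho_0$,
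\[
\iint \big( j \, \partial_x(\chi H) + \gk \, \chi H \big) = 0 \, .
\]
By Hardy's inequality we may let $\chi$ tend to $1$, and we get
\begin{equation}
\label{eq: flux}
\iint \big( j \, \partial_x z_\gd(\rho) + \gk \, z_\gd(\rho) \big) = T \cB \, .
\end{equation}

Let $e(x), b(x)$ be bounded measurable functions. We apply \eqref{eq: dual} with $E = \partial_x z_\gd(\rho) - e$ and $G = z_\gd(\rho) - b$, and drop its last two terms. We also drop the resulting term $\frac12 z_\gd' (1 - \zeta_\gd) (\partial_x \rho)^2 \geq 0$. With \eqref{eq: flux}, this gives
\[
I_T(X) \geq T\cB + \iint \Big[ e \big( (\zeta_\gd - \tfrac12) \partial_x \rho - j \big) - \tfrac12 \gs e^2 - b \gk - C e^{z_\gd - b} - A e^{b - z_\gd} + C + A \Big] \, .
\]
Let $\gd \to 0$. Since $\partial_x \rho = 0$ almost everywhere on the set where $\rho \in \{0,1\}$, the function $\zeta_\gd(\rho) \partial_x \rho$ converges to $\partial_x \rho$ in $\mathbb L^2$. The functions $C e^{z_\gd}$ and $A e^{-z_\gd}$ are uniformly bounded, and their upper limits are at most $A^\dagger$ and $C^\dagger$. Therefore
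\begin{equation}
\label{eq: reversal}
I_T(X) \geq T\cB + \iint \Big[ e \big( \tfrac12 \partial_x \rho - j \big) - \tfrac12 \gs e^2 - b \gk - \big( C^\dagger \exp(b) + A^\dagger \exp(-b) - C - A \big) \Big] \, .
\end{equation}

\medskip
\noindent
{\bf Step 2.}
By assumption, the integrand in \eqref{eq: reversal} is convex in $(\rho,\partial_x \rho,j,\gk)$. By Jensen's inequality, $X$ can be replaced by $\widehat X$ on the right hand side. Let $\ell^\dagger$ be the Lagrangian associated with the rates \eqref{eq: dagger} and let $\Delta = C + A - C^\dagger - A^\dagger$. Taking the supremum over $e,b$, we obtain
\[
\frac1T I_T(X) \geq \cB + \int_{-L}^L \Big[ \ell^\dagger(\hat\rho, -\hat j, -\hat\gk) + \Delta(\hat\rho) \Big] \, .
\]
Inequality \eqref{eq: reversal} does not use the concavity assumption, and the transformation \eqref{eq: dagger} is an involution. We can thus apply \eqref{eq: reversal} to the static trajectory $(\hat\rho,-\hat j,-\hat\gk)$ and the rates $C^\dagger,A^\dagger$. After taking the supremum, this gives
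\[
\int_{-L}^L \ell^\dagger(\hat\rho, -\hat j, -\hat\gk) \geq - \cB + \int_{-L}^L \Big[ \ell(\hat\rho,\hat j,\hat\gk) - \Delta(\hat\rho) \Big] \, .
\]
The theorem follows from the last two inequalities.
\end{proof}

\section{Appendix: Exchange of the limits}

We prove Proposition \ref{prop: exchange}. Here $L$ is fixed and $K$ may depend on it. By the Perron--Frobenius theorem, there is a positive function $u$ such that
\[
\bbE_\eta \big[ e^{W_{N,t}} u(\eta_t) \big] = e^{t \Lambda_N} u(\eta) \, .
\]
It is enough to show that $\max u \leq e^{KN} \min u$ for $N$ large. Indeed, this implies that $| \log \bbE [e^{W_{N,T}}] - T \Lambda_N | \leq KN$ for all $T$.

By \eqref{eq: moments}, $\Lambda_N \leq KN$. For any two configurations $\eta,\eta'$, the Cauchy--Schwarz inequality gives
\[
e^{\Lambda_N} u(\eta) \geq \bbE_\eta \big[ e^{W_{N,1}} \mathbf 1_{\{\eta_1 = \eta'\}} \big] \, u(\eta') \geq \frac{\bbP_\eta(\eta_1 = \eta')^2}{\bbE_\eta [e^{-W_{N,1}}]} \, u(\eta') \, .
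\]
Using \eqref{eq: moments} again, it remains to check that
\begin{equation}
\label{eq: access}
\bbP_\eta(\eta_1 = \eta') \geq e^{-KN} \, .
\end{equation}

We use the graphical construction. The reservoirs resample the sites $\pm NL$ with parameters $\bar\rho_\pm$, at rates of order $N^2$. With $c_0 = \min c > 0$, the Glauber dynamics is the superposition of resamplings with parameter $1/2$ at rate $2c_0$ and of residual flips, which are obtained by thinning Poisson marks of bounded rate. With probability at least $e^{-KN}$, there is no residual mark during $[0,1]$. This event is independent of the rest of the construction.

Follow the stirring paths backward from time $1$, and kill each path when it meets a resampling by a reservoir. A single path is a simple random walk with rates $N^2/2$, killed at the endpoints at a rate of order $N^2$. Its expected time within distance $M$ of the endpoints is at most $K/N^2$. By Markov's inequality and a union bound, with probability at least $1/2$ every path is either killed or spends a time at least $1/2$ on the sites where the Glauber dynamics acts.

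The paths are disjoint. Conditionally on this event, all the surviving paths therefore meet a bulk resampling with probability at least $(1-e^{-c_0})^{2NL+1}$. In this case the variables $\eta_1(x)$ are determined by distinct resamplings. They are then independent, with parameters in $\{1/2, \bar\rho_-, \bar\rho_+\}$. This proves \eqref{eq: access}. \qed

\end{document}
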